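\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\def\ZZ {{\mathbb Z}}
\def\PP {{\mathbb P}}
\def\RR {{\mathbb R}}
\def\CC {{\mathbb C}}
\def\Aa {{\mathcal A}}
\def\Log {{\rm Log}}
\def\Vol {{\rm Vol}}
\def\MVol {{\rm MVol}}
\def\sm {{\rm sm}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A Mikhalkin--Rullg{\aa}rd theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin bounded the integral of the multiplicity of the amoeba map of an
$n$-dimensional subvariety of $(\CC^*)^{2n}$ by its toric self-intersection
number. We show that, up to a factor depending only on $n,$ the same number
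bounds the integral of the square of the multiplicity. We then study the
multiHarnack varieties, for which Mikhalkin's bound is an equality. Whatever
their degree, their amoeba maps are generically at most
$\binom{2n}{n}$-to-one. They need not be real, but they are swept out by
translates of real dividing curves, and the amoeba map folds along the real
parts of these curves. No smoothness or genericity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an irreducible subvariety of dimension $n$ of the torus
$T=(\CC^*)^{2n}.$ Its {\it amoeba} $\Aa(V)$ is the image of the map
$$
\Log: V \to \RR^{2n}, \quad \Log(z)=(\log|z_1|,\ldots,\log|z_{2n}|).
$$
Let $N(x)$ be the number of points of $V$ over $x\in\RR^{2n}.$ The
{\it multivolume} of $V$ is $\MVol(V):=\int N(x)\,dx.$ Write $\bar V$ for the
complex conjugate variety, and $\alpha(V)$ for the number of points in a
general fibre of the map
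$$
\mu: V\times\bar V \to T, \quad \mu(z,w)=z/w.
$$

Madani and Nisse \cite{MN} showed that $\Aa(V)$ has finite volume, and
Mikhalkin \cite{M2} proved that
\begin{equation}\label{eq:mik}
2\,\Vol(\Aa(V)) \leq \MVol(V) \leq \pi^{2n}\alpha(V).
\end{equation}
Suppose that $\alpha(V)>0.$ Following Mikhalkin, we call $V$
{\it multiHarnack} if the second inequality is an equality. We say that $V$
has {\it maximal volume} if both are.

For $n=1,$ the resulting area bound is due to Passare and Rullg{\aa}rd
\cite{PR}, and the extremal case is well understood. By the theorem of
Mikhalkin and Rullg{\aa}rd \cite{MR}, a curve of maximal area is a translate
of a simple Harnack curve in the sense of \cite{M1}, possibly with isolated
real nodes. Its amoeba map is at most two-to-one, the curve is real up to
translation, its logarithmic Gauss map is totally real, and the amoeba map
folds along the real part, whose image consists of convex arcs.

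For $n\geq 2$ this description breaks down. Generic linear spaces are
multiHarnack (\cite{M2}, proposition 8), and most of them are not translates
of real varieties. A product of $n$ Harnack curves is multiHarnack and covers
its amoeba $2^n$ times. The bound on $N$ given in \cite{M2} is the degree of
the map $(z,w)\mapsto zw,$ which is $\binom{2n}{n}d^2$ for a general complete
intersection of degree $d.$ Nisse \cite{N1}, \cite{N2} has recently made a
detailed study of these questions for complete intersections and linear
spaces. Among other things, he shows that for $n\geq2$ a smooth complete
intersection of maximal volume is not real. As far as we know, no general
substitute for the Mikhalkin--Rullg{\aa}rd theorem has appeared. The purpose
of this paper is to provide one.

Section \ref{sec:mult} applies to all varieties $V.$ We strengthen
(\ref{eq:mik}) to
$$
\int \max\Big( N,\ \binom{2n}{n}^{-1} N^2 \Big)\,dx \leq \pi^{2n}\alpha(V)
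$$
(theorem \ref{thm:l2}), where the exponent $2$ cannot be increased. In
section \ref{sec:fib} we characterize multiHarnack varieties by a condition on
pairs of tangent spaces. It follows that for such varieties
$N\leq\binom{2n}{n}$ almost everywhere, independently of the degree (theorem
\ref{thm:binom}). Hence the volume of the amoeba is determined by $\alpha(V)$
up to a factor that depends only on $n.$ For surfaces we find the best
constant in the lower bound.

Sections \ref{sec:ram} and \ref{sec:real} deal with reality. Theorem
\ref{thm:real} shows that a general critical point of the amoeba map of a
multiHarnack variety is a real point of an algebraic curve $C\subset V$ which
is real up to translation. A projection of the logarithmic Gauss map of $C$ is
totally real. The amoeba map has an ordinary fold at this point, and its two
sheets are exchanged by complex conjugation on these curves. In section
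\ref{sec:max} we use the theorem to show that two classes of varieties, in any
dimension $n\geq 2,$ contain no variety of maximal volume.

Our results stop short of a classification of multiHarnack varieties. In
particular, we do not decide whether varieties of maximal volume exist for
$n\geq2$ (\cite{N1}, problem 16.4).

Several of our tools are borrowed. Counting the points in the fibres of $\mu$
is Mikhalkin's method. He uses the real points, and we use the others as well.
For $n=1,$ sums over pairs of sheets already occur in the Monge--Amp\`ere
estimate of \cite{PR}. The binomial coefficient enters as in Lov\'asz's
exterior algebra proof of the theorem of Bollob\'as on pairs of sets \cite{L}.
Lemma \ref{lemma:contr} is an instance of the principle that finite real
fibered maps are unramified at smooth real points, see Kummer and Shamovich
\cite{KS}. Finally, Ax's theorem \cite{A} is what allows us to dispense with
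genericity assumptions.

{\it Notation.} We write $T_c\subset T$ for the compact torus, of volume
$(2\pi)^{2n},$ and $V_\sm$ for the smooth locus of $V.$ All tangent spaces of
$T$ are identified with $\CC^{2n}$ by the forms $d\log z_j.$ For
$z\in V_\sm$ we put $T_z:=T_zV\subset\CC^{2n},$ so that
$T_{\bar z}\bar V=\overline{T_z}$ and $d\Log$ is the real part. The
{\it real points} of $V\times\bar V$ are the fixed points $(z,\bar z)$ of the
involution $(z,w)\mapsto(\bar w,\bar z).$ They are Zariski dense, and $\mu$
maps them to $T_c.$

\section{The multiplicity of the amoeba map}\label{sec:mult}

We equip $\Lambda^n\CC^{2n}$ with the Hermitian form
$$
\langle \Omega,\Omega'\rangle := i^n\,\Omega\wedge\overline{\Omega'}
\ \in\ \Lambda^{2n}\CC^{2n}=\CC .
$$
For $z\in V_\sm,$ let $\Omega_z$ be a generator of the line $\Lambda^nT_z.$
The differential of $\mu$ is $(X,Y)\mapsto X-Y.$ Therefore, for
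$z,z'\in V_\sm,$
\begin{equation}\label{eq:etale}
\mu \ \text{is \'etale at}\ (z,\overline{z'})
\iff T_z\cap\overline{T_{z'}}=0
\iff \langle\Omega_z,\Omega_{z'}\rangle\neq0 .
\end{equation}

If $\Omega_z=X_1\wedge\ldots\wedge X_n,$ then
$\langle\Omega_z,\Omega_z\rangle$ is a nonzero universal constant times the
determinant of $d\Log$ in the real basis $X_1,iX_1,\ldots,X_n,iX_n.$

\begin{definition}
A point $z\in V_\sm$ is {\it regular} if
$\langle\Omega_z,\Omega_z\rangle\neq0.$ In this case we scale $\Omega_z$ so
that $s(z):=\langle\Omega_z,\Omega_z\rangle$ equals $\pm1,$ and we call $s(z)$
the {\it sign} of $z.$ The other points of $V_\sm$ form the
{\it critical locus} $R.$
\end{definition}

Up to a global sign, $s(z)$ is the local degree of $\Log.$ By
(\ref{eq:etale}) and the density of real points, regular points exist if and
only if $\alpha(V)>0.$ The following lemma is standard, compare \cite{M2}.

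\begin{lemma}\label{lemma:deg}
\

i) For almost every $x,$ the fibre $\Log^{-1}(x)$ is a finite set of regular
points, half of which have each sign.

ii) No fibre of $\Log$ consists of a single regular point.

iii) If $\alpha(V)>0,$ the semialgebraic set $R$ has dimension $2n-1.$
\end{lemma}

\begin{proof}
The map $\Log$ is proper. It is not surjective, since $\Aa(V)$ lies in the
amoeba of a hypersurface. Hence its degree is zero. This gives $ii),$ and
together with Sard's theorem it gives $i).$

If $\alpha(V)>0,$ then $R$ is a proper real analytic subset of the connected
manifold $V_\sm.$ Were its codimension at least two, $V_\sm\setminus R$ would
be connected and the sign would be constant, contrary to $i).$
\end{proof}

\begin{proposition}\label{prop:pairs}
We have that
$$
\int_{\RR^{2n}}\ \sum_{z,z'\in\Log^{-1}(x)}
|\langle\Omega_z,\Omega_{z'}\rangle|^2\,dx\ \leq\ \pi^{2n}\alpha(V).
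$$
The contribution of the terms with $z=z'$ is
\begin{equation}\label{eq:diag}
\MVol(V)=4^{-n}\int_{T_c}\#\{z\ \text{regular} : z/\bar z=t\}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the set of ordered pairs $(z,z')$ of regular points with
$\Log z=\Log z'.$ It is a manifold on which $x=\Log z$ is a system of local
coordinates. Locally we can write
$$
z=e^{x+i\theta(x)},\quad z'=e^{x+i\theta'(x)}.
$$
Let $J$ and $J'$ be the Jacobian matrices of $\theta$ and $\theta'.$ Then
$T_z=\{u+iJu : u\in\RR^{2n}\},$ and similarly for $z'.$ The map
$$
P\to T_c,\quad (z,z')\mapsto\mu(z,\overline{z'})=e^{i(\theta+\theta')}
$$
has Jacobian $\det(J+J').$ By lemma \ref{lemma:det} of the appendix, its
absolute value is $4^n|\langle\Omega_z,\Omega_{z'}\rangle|^2.$

A proper subvariety of $T$ meets $T_c$ in a set of measure zero. Hence the
fibre of $\mu$ over almost every point of $T_c$ has exactly $\alpha(V)$ points.
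The area formula on $P$ now gives the inequality, and the area formula on the
diagonal of $P$ gives (\ref{eq:diag}).
\end{proof}

\begin{theorem}\label{thm:l2}
For any irreducible $V\subset(\CC^*)^{2n}$ of dimension $n,$
$$
\int_{\RR^{2n}} \max\Big( N(x),\ \binom{2n}{n}^{-1} N(x)^2 \Big)\,dx
\ \leq\ \pi^{2n}\alpha(V).
$$
\end{theorem}

\begin{proof}
Let $z_1,\ldots,z_N$ be a fibre consisting of regular points, and consider the
matrix
$$
G=\big(s(z_j)\langle\Omega_{z_j},\Omega_{z_k}\rangle\big)_{1\leq j,k\leq N}.
$$
Its diagonal entries equal $1,$ so $\sum|G_{jk}|^2\geq N.$ Its rank is at most
$\dim\Lambda^n\CC^{2n}=\binom{2n}{n}.$ The trace of a matrix is bounded by the
sum of its nonzero singular values, so the Cauchy--Schwarz inequality gives
$$
N^2=|{\rm tr}\,G|^2\leq\binom{2n}{n}\sum_{j,k}|G_{jk}|^2 .
$$
The theorem follows from proposition \ref{prop:pairs}.
\end{proof}

Since $\MVol(V)^2\leq\Vol(\Aa(V))\int N^2\,dx,$ we obtain a lower bound for
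the volume.

\begin{corollary}\label{cor:lower}
If $\alpha(V)>0,$ then
$$
\Vol(\Aa(V))\ \geq\ \binom{2n}{n}^{-1}\,\frac{\MVol(V)^2}{\pi^{2n}\alpha(V)} .
$$
\end{corollary}

\begin{remark}
For $p>2$ there is no bound of the form $\int N^p\,dx\leq c_n\,\alpha(V).$
Indeed, let $V$ be a generic linear space and $V_m$ its preimage under
$z\mapsto z^m.$ The multiplicity of $V_m$ is $m^{2n}N(mx),$ so the integral of
its $p$-th power is proportional to $m^{2n(p-1)},$ while
$\alpha(V_m)=m^{2n}.$
\end{remark}

\section{Fibres of multiHarnack varieties}\label{sec:fib}

\begin{proposition}\label{prop:char}
If $\alpha(V)>0,$ the following are equivalent.

i) The variety $V$ is multiHarnack.

ii) Every point of $V_\sm\times\bar V_\sm$ which lies over $T_c,$ and at which
$\mu$ is \'etale, is real.

iii) We have $T_z\cap\overline{T_{z'}}\neq0$ for any two distinct points
$z,z'\in V_\sm$ with $\Log z=\Log z'.$
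\end{proposition}

\begin{proof}
For almost every $t\in T_c,$ the fibre $\mu^{-1}(t)$ consists of $\alpha(V)$
smooth points at which $\mu$ is \'etale. By (\ref{eq:diag}), statement $i)$
means that for almost every $t$ all of them are real. So $ii)$ implies $i).$
Conversely, a non-real \'etale point over $t$ persists over a neighborhood of
$t$ in $T_c,$ so $i)$ implies $ii).$

The points over $T_c$ are the pairs $(z,\overline{z'})$ with
$\Log z=\Log z',$ and such a pair is real exactly when $z=z'.$ By
(\ref{eq:etale}), statements $ii)$ and $iii)$ are equivalent.
\end{proof}

\begin{theorem}\label{thm:binom}
If $V$ is multiHarnack, then every fibre of the amoeba map contains at most
$\binom{2n}{n}$ regular points. In particular, $N\leq\binom{2n}{n}$ almost
everywhere, and
$$
\binom{2n}{n}^{-1}\pi^{2n}\alpha(V)\ \leq\ \Vol(\Aa(V))\ \leq\
\frac12\,\pi^{2n}\alpha(V).
$$
\end{theorem}

\begin{proof}
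By proposition \ref{prop:char} and (\ref{eq:etale}), the vectors $\Omega_z$
attached to the regular points of a fibre are pairwise orthogonal. None of them
is isotropic, so they are linearly independent in $\Lambda^n\CC^{2n}.$ The
bounds on the volume follow, since $2\leq N\leq\binom{2n}{n}$ almost everywhere
on $\Aa(V).$
\end{proof}

For $n=1$ this says that the amoeba map is generically two-to-one. For $n=2$
the lower bound on the volume can be replaced by the optimal one.

\begin{proposition}\label{prop:surf}
Every multiHarnack surface $V\subset(\CC^*)^4$ satisfies
$$
\Vol(\Aa(V))\geq\frac14\,\pi^4\alpha(V).
$$
Equality holds for the product of two simple Harnack curves.
\end{proposition}

\begin{proof}
The map $V\times V\to T,$ $(z,z')\mapsto z/z',$ also has degree $\alpha(V).$
Indeed, the number of points in which a variety meets a general translate of
another one of complementary dimension is determined by their weighted tropical
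fans (the fan displacement rule of \cite{FS}), and $V$ and $\bar V$ have the
same weighted fan.

We repeat the proof of proposition \ref{prop:pairs} with the map
$(z,z')\mapsto e^{i(\theta-\theta')}.$ By the second formula of lemma
\ref{lemma:det}, we get
\begin{equation}\label{eq:wedge}
\int\sum_{z,z'\in\Log^{-1}(x)}|\Omega_z\wedge\Omega_{z'}|^2\,dx
\ \leq\ \pi^4\alpha(V)=\int N\,dx .
\end{equation}
Two distinct regular points of a fibre satisfy
$\langle\Omega_z,\Omega_{z'}\rangle=0.$ If they have the same sign, lemma
\ref{lemma:sign} of the appendix gives $|\Omega_z\wedge\Omega_{z'}|\geq1.$ By
lemma \ref{lemma:deg}, almost every fibre contains $N(N/2-1)$ such ordered
pairs. Hence (\ref{eq:wedge}) implies $\int N^2\leq4\int N,$ and the
Cauchy--Schwarz inequality gives $\Vol(\Aa(V))\geq\frac14\int N.$

The last statement holds because $\alpha,$ the multivolume and the volume of
the amoeba are multiplicative for products.
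\end{proof}

\section{Ramification divisors of $\mu$}\label{sec:ram}

In this section we assume that $\alpha(V)>0.$ Let
$D\subset V_\sm\times\bar V_\sm$ be the hypersurface on which $\mu$ is not
\'etale. At any point $(z,w),$ the kernel of $d\mu$ consists of the vectors
$(\xi,\xi)$ with $\xi\in T_zV\cap T_w\bar V.$

We need the following form of the theorem of Ax (\cite{A}, theorem 3). {\it If
$y_1,\ldots,y_m,$ with $m\geq1,$ are germs of holomorphic functions of one
variable, and no nontrivial rational linear combination of them is constant,
then the field $\CC(y_1,\ldots,y_m,e^{y_1},\ldots,e^{y_m})$ has transcendence
degree at least $m+1$ over $\CC.$}

\begin{proposition}\label{prop:ax}
Let $H$ be an irreducible component of $D$ that dominates both $V$ and
$\bar V.$ At a general point $(z,w)$ of $H,$ the space $T_zV\cap T_w\bar V$ is
a line $\CC\xi,$ and the vector $(\xi,0)$ is not tangent to $H.$
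\end{proposition}

\begin{proof}
It is enough to show that, at a general point, $(\xi,0)$ is not tangent to $H$
for any nonzero $\xi\in T_zV\cap T_w\bar V.$ Since tangency to $H$ is a single
linear condition, the intersection then has dimension one.

Suppose the contrary. Near any point of a dense Zariski open subset of $H,$
there is then a nowhere vanishing holomorphic vector field on $H$ of the form
$(\xi,0),$ with $\xi\in T_zV\cap T_w\bar V.$ The torus $T$ has countably many
subtori, and $H$ dominates both factors. We can therefore choose such a point
$(z,w)$ so that, for every subtorus $S$ with Lie algebra $\mathfrak s,$ the
numbers
$$
\dim(T_zV\cap\mathfrak s),\quad \dim(T_w\bar V\cap\mathfrak s)
$$
take their minimal values on $V_\sm$ and $\bar V_\sm.$

The integral curve through $(z,w)$ has the form $K\times\{w\},$ where $K$ is a
germ of a curve in $V.$ It is everywhere tangent to the fixed subspace
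$E:=T_w\bar V,$ so $K\subset z\exp(E).$ Let $S$ be the smallest subtorus with
$K\subset zS,$ and let $m=\dim S\geq1.$ Let $y_1,\ldots,y_m$ be the
restrictions to $K$ of logarithmic coordinates on $zS.$ By the minimality of
$S,$ Ax's theorem applies to them.

The field generated by the $y_j$ has transcendence degree at most
$\dim(E\cap\mathfrak s).$ The transcendence degree of the field generated by
the $e^{y_j}$ is the dimension of the Zariski closure of $K.$ This closure is
irreducible, contains $z$ and lies in $V\cap zS,$ so its dimension is at most
$\dim(T_zV\cap\mathfrak s).$ Hence
$$
\dim(T_zV\cap\mathfrak s)+\dim(T_w\bar V\cap\mathfrak s)>\dim\mathfrak s .
$$
By the choice of $(z,w),$ the same inequality holds at every point of
$V_\sm\times\bar V_\sm.$ The two tangent spaces then always have a common
nonzero vector, so $\mu$ is nowhere \'etale. This contradicts $\alpha(V)>0.$
\end{proof}

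Decompose $R$ into finitely many connected semialgebraic real analytic
manifolds, and let $R_0$ be one of dimension $2n-1.$ We identify $z$ with
$(z,\bar z),$ and let $H$ be the Zariski closure of $R_0$ in
$V_\sm\times\bar V_\sm.$ It is irreducible of dimension $2n-1,$ so it is a
component of $D,$ and it is stable under the real structure. A proper
subvariety of $V$ has real dimension at most $2n-2,$ so $H$ dominates $V,$ and
likewise $\bar V.$ We call the components obtained in this way the
{\it real components} of $D.$ A proper subvariety of $H$ meets $R_0$ in
dimension at most $2n-2.$

\begin{lemma}\label{lemma:contr}
Let $V$ be multiHarnack, and let $H$ be a real component of $D.$ Then the
Zariski closure $\Sigma$ of $\mu(H)$ has dimension $2n-2.$
\end{lemma}

\begin{proof}
By proposition \ref{prop:ax}, the kernel of $d\mu$ at a general point of $H$ is
a line, so $\dim\Sigma\geq2n-2.$ Suppose that $\dim\Sigma=2n-1.$ Choose a
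general point $p\in R_0.$ Then $H$ is the only component of $D$ through $p,$
and $\mu$ maps a neighborhood of $p$ in $H$ isomorphically onto a smooth open
subset of $\Sigma.$

The variety $\Sigma$ is stable under the involution $t\mapsto1/\bar t,$ whose
fixed locus is $T_c.$ So there are local coordinates
$(y_1,\ldots,y_{2n-1},g)$ centered at $\mu(p),$ in which $T_c$ is the real
locus and $\Sigma=\{g=0\}.$ The equations $y_j\circ\mu=0$ define a smooth germ
of a curve $\Gamma$ through $p.$ It is transversal to $H$ and stable under the
real structure, so its real points form a single smooth arc.

The function $g\circ\mu$ is not constant on $\Gamma,$ because $\mu$ is \'etale
at the points of $\Gamma\setminus\{p\}.$ It has a critical point at $p,$
because $p\in D.$ Therefore it takes real values along at least two distinct
arcs through $p.$ This produces non-real \'etale points over $T_c,$ contrary to
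proposition \ref{prop:char}.
\end{proof}

Keep the assumptions of the lemma. Let $H'\subset H$ be the dense Zariski open
set on which $D$ is smooth, the conclusion of proposition \ref{prop:ax} holds,
and $\mu|_H$ is a submersion to $\Sigma_\sm.$

Let $(z,w)\in H'$ and $t=z/w.$ The fibre $\mu^{-1}(t)\cong V\cap t\bar V$ has a
one-dimensional Zariski tangent space at $(z,w),$ and it contains the
one-dimensional fibre of $\mu|_H.$ So it is a smooth curve near this point. Let
$C\subset V\cap t\bar V$ be its irreducible component through $z.$ For all but
finitely many $q\in C,$ the point $(q,q/t)$ lies in $H'.$

\begin{lemma}\label{lemma:gamma}
\

i) The line $T_zC$ is not contained in $T_t\Sigma.$

ii) The rational map
$$
\gamma: C\dashrightarrow\PP(\CC^{2n}/T_t\Sigma)\cong\PP^1,\quad
\gamma(q):=[T_qC],
$$
is not constant.

iii) On a dense Zariski open set $H''\subset H',$ the Jacobian of $\mu$ is a
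reduced equation of $H.$
\end{lemma}

\begin{proof}
$i)$ We have $T_zC=\CC\xi,$ where $(\xi,\xi)$ spans the kernel of $d\mu$ and is
tangent to $H.$ Suppose that $\xi=X-Y$ with $(X,Y)$ tangent to $H.$ Then
$(X-\xi,Y)$ lies in the kernel of $d\mu,$ so it is tangent to $H.$ Hence
$(\xi,0)$ is tangent to $H,$ contrary to proposition \ref{prop:ax}.

$ii)$ By $i),$ at the points $(q,q/t)\in H'$ the image of $d\mu$ is the
hyperplane
\begin{equation}\label{eq:image}
T_qV+T_{q/t}\bar V=T_t\Sigma\oplus T_qC .
\end{equation}
If $\gamma$ is constant, this hyperplane does not depend on $q.$ It then
contains $T_qV+T_{q'/t}\bar V$ for all $q,q'\in C$ near $z.$ So the germ of the
surface $C\times t^{-1}C$ lies in $D,$ which coincides with $H$ near $(z,w).$
Again $(\xi,0)$ is tangent to $H,$ a contradiction.

$iii)$ Choose coordinates $(y,a,b)$ centered at $t,$ with $y\in\CC^{2n-2}$ and
$\Sigma=\{a=b=0\}.$ Choose coordinates $(y,u,v)$ centered at $(z,w),$ with $y$
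pulled back by $\mu$ and $H=\{u=0\}.$ Then
\begin{equation}\label{eq:local}
\mu(y,u,v)=(y,\,uA,\,uB)
\end{equation}
for some holomorphic functions $A$ and $B.$ By (\ref{eq:image}), they have no
common zero on $H,$ and $[A:B]$ restricts to the map $\gamma$ on each fibre of
$\mu|_H.$ The Jacobian of $\mu$ is
$$
u\,(A\,\partial_vB-B\,\partial_vA)+O(u^2).
$$
By $ii),$ the coefficient of $u$ does not vanish identically on $H.$
\end{proof}

\section{Real curves and folds}\label{sec:real}

For $t\in T_c,$ let $\sigma_t(q):=t\bar q.$ This is an antiholomorphic
involution of $T$ which preserves $\Log.$ A curve is $\sigma_t$-invariant if
and only if its translate by $t^{-1/2}$ is defined over $\RR.$

\begin{theorem}\label{thm:real}
Let $V\subset(\CC^*)^{2n}$ be multiHarnack. Its critical locus $R$ has
dimension $2n-1.$ Outside a semialgebraic subset of smaller dimension, every
$z\in R$ has the following properties, where $t=z/\bar z.$

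i) Near $z,$ the intersection $V\cap t\bar V$ is a smooth curve. Its
irreducible component $C_z$ through $z$ is $\sigma_t$-invariant, and the fixed
points of $\sigma_t$ on $C_z\cap V_\sm$ lie in $R.$

ii) There are two real linear combinations $\omega_1,\omega_2$ of the forms
$d\log z_j$ such that $\gamma=[\omega_1:\omega_2]$ is a nonconstant map from the
smooth projective model of $C_z$ to $\PP^1,$ and $\gamma^{-1}(\RR\PP^1)$ is the
fixed locus of $\sigma_t.$ In particular, this locus disconnects the curve.

iii) The map $\Log$ has an ordinary fold at $z.$ The curves $C_r,$ for $r\in R$
near $z,$ cover a neighborhood of $z$ in $V,$ and the involution of the fold
acts on each of them by $\sigma_{r/\bar r}.$

iv) The image of a neighborhood of $z$ in $R$ is a smooth hypersurface in
$\RR^{2n}.$ Let $\rho$ be a local defining function for it, with
$\rho\circ\Log\geq0$ near $z.$ On the tangent space of the hypersurface, the
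Hessian of $\rho$ has exactly one more positive eigenvalue than negative ones.
\end{theorem}

\begin{proof}
The dimension of $R$ is given by lemma \ref{lemma:deg}. After discarding a
subset of smaller dimension, we may assume that $(z,\bar z)\in H''$ for a real
component $H$ of $D.$ Then $R$ is the real locus of $H$ near $z.$ The variety
$\Sigma$ is stable under $t\mapsto1/\bar t,$ so $T_t\Sigma$ is the
complexification of a subspace of $\RR^{2n}.$

$i)$ The curve $C=C_z$ was constructed before lemma \ref{lemma:gamma}. The
involution $\sigma_t$ preserves $V\cap t\bar V$ and fixes $z,$ so it preserves
$C.$ If $q\in C\cap V_\sm$ is fixed, then $(q,\bar q)=(q,q/t)$ lies in $H,$ so
$q\in R.$

$ii)$ Let $\omega_1,\omega_2$ be a real basis of the annihilator of
$T_t\Sigma.$ Then $\gamma$ is the nonconstant map of lemma \ref{lemma:gamma}.
It intertwines $\sigma_t$ with complex conjugation, so it sends fixed points
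to $\RR\PP^1.$

Suppose that $\gamma(q)$ is real and $\sigma_t(q)\neq q.$ The map $\gamma$ is
open, so $\gamma^{-1}(\RR\PP^1)$ has no isolated points. After moving $q$
slightly, we may assume that $q\in C$ and that $p=(q,q/t)$ lies in $H''.$ The
point $p$ is not real.

Use the local form (\ref{eq:local}) at $p,$ with coordinates $(y,a,b)$ in which
$T_c$ is the real locus. We may assume that $A(p)\neq0,$ and then
$c:=B(p)/A(p)$ is real. Since $p\in H'',$ the functions
$$
y,\quad uA,\quad B/A
$$
are local coordinates at $p.$ For small real $\epsilon\neq0,$ the point with
coordinates $(0,\epsilon,c)$ is not real and does not lie on $D.$ Its image
under $\mu$ is the point $(y,a,b)=(0,\epsilon,\epsilon c)$ of $T_c.$ This
contradicts proposition \ref{prop:char}.

$iii)$ The map $\Log$ is the restriction to the real points of
$\frac12\log(zw).$ The Jacobian of the latter is a constant multiple of that of
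$\mu.$ So the Jacobian of $\Log$ vanishes to first order along the smooth
hypersurface $R.$

The line $T_z\cap\overline{T_z}$ is spanned by a real vector $\xi,$ and the
kernel of $d\Log$ is $\RR\,i\xi.$ On $V\times\bar V,$ the vector $i\xi$
corresponds to $(i\xi,-i\xi).$ This is not tangent to $H,$ since $(\xi,\xi)$ is
tangent to $H$ and $(\xi,0)$ is not. Thus the kernel of $d\Log$ is transversal
to $R.$ These two properties characterize an ordinary fold: in suitable local
coordinates, $\Log$ is the map $(r,\tau)\mapsto(r,\tau^2).$

Near $(z,\bar z),$ choose a nowhere vanishing holomorphic vector field on $H$
which is tangent to the fibres of $\mu$ and compatible with the real structure.
For $r\in R$ near $z$ and small $\lambda\in\CC,$ let $\varphi_\lambda(r)\in C_r$
be the first component of its flow at time $\lambda,$ starting from
$(r,\bar r).$ Compatibility with the real structure gives
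$$
\sigma_{r/\bar r}(\varphi_\lambda(r))=\varphi_{\bar\lambda}(r).
$$
Since $i\xi$ is transversal to $R,$ the map
$(r,\tau)\mapsto\varphi_{i\tau}(r),$ with $\tau$ real, is a diffeomorphism onto
a neighborhood of $z$ in $V.$ The points $\varphi_{i\tau}(r)$ and
$\varphi_{-i\tau}(r)$ are exchanged by $\sigma_{r/\bar r},$ so they have the
same image under $\Log.$ Hence $\tau\mapsto-\tau$ is the involution of the
fold.

$iv)$ The first statement follows from the normal form of the fold. In those
coordinates, $\rho\circ\Log=f\tau^2$ with $f>0.$ Extend the Hessian of $\rho$
at $\Log z$ to a Hermitian form $h$ on $\CC^{2n}.$ The components of $\Log$ are
pluriharmonic. Computing the Levi form of $\rho\circ\Log$ at $z$ in two ways,
we get
$$
h(X,X)=8f(z)\,|\partial\tau(X)|^2,\quad X\in T_z .
$$
Let $L\subset T_z$ be the kernel of $\partial\tau.$ Since $d\tau(i\xi)\neq0,$
we have $\xi\notin L$ and $h(\xi,\xi)>0.$

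The complexified tangent space of the hypersurface is
$$
T_z+\overline{T_z}=\CC\xi\oplus L\oplus\bar L .
$$
The space $L$ is $h$-orthogonal to $T_z.$ As $h$ and $\xi$ are real, it follows
that $\xi$ is orthogonal to $L\oplus\bar L,$ and that $L$ and $\bar L$ are
isotropic. The map equal to $1$ on $L$ and to $-1$ on $\bar L$ changes the sign
of $h$ on $L\oplus\bar L,$ so the signature there is zero. The total signature
is therefore one.
\end{proof}

\begin{remark}
For $n=1,$ the variety $\Sigma$ is a point, $C_z=V,$ and $\gamma$ is the
logarithmic Gauss map. The four statements then say that $V$ is real up to
translation, that its logarithmic Gauss map is totally real, that $\Log$ folds
along the real part, and that the image of the real part curves away from the
amoeba. Together with theorem \ref{thm:binom}, these are the properties
recalled in the introduction.
\end{remark}

\section{Varieties of maximal volume}\label{sec:max}

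By lemma \ref{lemma:deg}, a variety has maximal volume if and only if it is
multiHarnack and $N\leq2$ almost everywhere. In both of the results below, we
contradict this by finding a third preimage near a fold.

\begin{corollary}\label{cor:quot}
Let $S\subset T$ be a subtorus with $0<\dim S<2n.$ If the image of $V$ in $T/S$
has dimension $\frac12\dim(T/S),$ then $V$ does not have maximal volume.
\end{corollary}

\begin{proof}
Suppose that it does. Let $p:V\to V'$ be the projection onto the closure of the
image. Let $V^\circ\subset V_\sm$ be a dense Zariski open set on which $p$ is a
submersion to $V'_\sm.$ On $V^\circ,$ the fibres of $p$ have half the dimension
of the cosets of $S$ in which they lie. So the Jacobian of $\Log$ is locally a
product $j'j'',$ where $j'$ is the Jacobian for $V'$ and $j''$ is the Jacobian
along the fibres. In particular $\alpha(V')>0.$

By lemma \ref{lemma:deg} applied to $V',$ the function $j'$ vanishes on a real
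hypersurface of $V^\circ.$ Let $z$ be a general point of it. By theorem
\ref{thm:real}, the map $\Log$ has an ordinary fold at $z.$ So $j'j''$ vanishes
to first order, which forces $j''(z)\neq0.$ Hence, near $z,$ the map $\Log$ is
injective on each fibre of $p.$

For $x$ in a nonempty open set, the fold provides two distinct points
$z_1,z_2$ near $z$ over $x,$ and we must have $p(z_1)\neq p(z_2).$ The point
$z_1$ is a regular point of the component of $p^{-1}(p(z_1))$ that contains it.
By lemma \ref{lemma:deg} $ii),$ this component has another point $z_3$ over
$x.$ So $N\geq3$ on an open set, a contradiction.
\end{proof}

\begin{corollary}\label{cor:had}
Let $n\geq2.$ Let $C\subset T$ be an irreducible curve defined over $\RR,$ and
let $U\subset T$ be any irreducible variety of dimension $n-1.$ If the closure
$V$ of $\{cu : c\in C,\ u\in U\}$ has dimension $n,$ then it does not have
maximal volume.
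\end{corollary}

\begin{proof}
Suppose that it does. Pull back the volume form of $\RR^{2n}$ to
$C_\sm\times U_\sm$ by the map $(c,u)\mapsto\Log c+\Log u.$ The result is a
nonzero real analytic form $\eta$ of top degree.

For fixed $c,$ the contraction of $\eta$ with a real basis of $T_cC$ is a
constant linear combination of the forms
$\Log^*(dx_{j_1}\wedge\ldots\wedge dx_{j_{2n-2}})$ on $U.$ Each of these is
either zero or pulled back from a generically finite coordinate projection of
$U$ to $(\CC^*)^{2n-2}.$ By (\ref{eq:mik}) and lemma \ref{lemma:deg} $i),$
applied to the closure of the image, it is integrable with integral zero. So
$\eta$ takes both signs along $\{c\}\times U_\sm,$ unless it vanishes
identically there.

It follows that, for a small disc $\Delta\subset C_\sm$ of non-real points, the
zero set of $\eta$ separates the connected manifold $\Delta\times U_\sm.$ It
therefore contains a real hypersurface. The product map $C\times U\to V$ is a
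local isomorphism outside a proper complex subvariety. So a general point
$(c,u)$ of this hypersurface maps to a point of $R$ to which theorem
\ref{thm:real} applies.

For $x$ in a nonempty open set, the fold provides two distinct points $c_1u_1$
and $c_2u_2$ over $x,$ with $(c_k,u_k)$ close to $(c,u).$ The point
$\bar c_1u_1$ of $V$ also lies over $x,$ and it is close to $\bar cu\neq cu.$
So $N\geq3$ on an open set, a contradiction.
\end{proof}

\section{Appendix: two facts from linear algebra}

Let $E$ and $E'$ be $n$-dimensional subspaces of $\CC^{2n},$ each transversal
to its conjugate. We can write
$$
E=\{u+iJu : u\in\RR^{2n}\},\quad E'=\{u+iJ'u : u\in\RR^{2n}\}
$$
with real matrices $J$ and $J'.$ Let $\Omega$ and $\Omega'$ be generators of
$\Lambda^nE$ and $\Lambda^nE'$ with $\langle\Omega,\Omega\rangle=\pm1$ and
$\langle\Omega',\Omega'\rangle=\pm1.$

\begin{lemma}\label{lemma:det}
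We have that
$$
|\det(J+J')|=4^n|\langle\Omega,\Omega'\rangle|^2,\quad
|\det(J-J')|=4^n|\Omega\wedge\Omega'|^2 .
$$
\end{lemma}

\begin{proof}
Since $E$ is a complex subspace, $J^2=-1.$ The matrix $J$ acts by $-i$ on $E$
and by $i$ on $\bar E,$ and similarly for $J'.$ Let $\Pi$ be the projection
onto $E'$ along $\overline{E'}.$ On $E$ we have $J+J'=J'-i=-2i\,\Pi.$

Write $(\Lambda^n\Pi)\,\Omega=c\,\Omega'.$ Taking the exterior product with
$\overline{\Omega'},$ we find that $|c|=|\langle\Omega,\Omega'\rangle|.$ Since
$J+J'$ is real, it sends $\Omega\wedge\bar\Omega$ to
$4^n|c|^2\,\Omega'\wedge\overline{\Omega'}.$ This proves the first formula. For
the second one, replace $J'$ by $-J',$ which replaces $\Omega'$ by
$\overline{\Omega'}.$
\end{proof}

\begin{lemma}\label{lemma:sign}
Let $n=2.$ If $\langle\Omega,\Omega\rangle=\langle\Omega',\Omega'\rangle$ and
$\langle\Omega,\Omega'\rangle=0,$ then $|\Omega\wedge\Omega'|\geq1.$
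\end{lemma}

\begin{proof}
Put $s=\langle\Omega,\Omega\rangle$ and $g=-\Omega\wedge\Omega'.$ We have
$\Omega\wedge\Omega=\Omega'\wedge\Omega'=0.$ So the Gram matrix of the vectors
$\Omega,\overline{\Omega'},\bar\Omega,\Omega'$ is block diagonal, with blocks
$$
\begin{pmatrix} s & g\\ \bar g & s\end{pmatrix},\qquad
\begin{pmatrix} s & \bar g\\ g & s\end{pmatrix}.
$$
If $|g|<1,$ these vectors span a definite subspace of dimension four. This is
impossible, because the Hermitian form on $\Lambda^2\CC^4$ has signature
$(3,3).$
\end{proof}

\begin{thebibliography}{MM}

\bibitem[A]{A} J. Ax, {\it On Schanuel's conjectures,} Ann. of Math. (2)
{\bf 93} (1971), 252--268.

\bibitem[FS]{FS} W. Fulton, B. Sturmfels, {\it Intersection theory on toric
varieties,} Topology {\bf 36} (1997), 335--353.

\bibitem[KS]{KS} M. Kummer, E. Shamovich, {\it Real fibered morphisms and
Ulrich sheaves,} J. Algebraic Geom. {\bf 29} (2020), 167--198.

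\bibitem[L]{L} L. Lov\'asz, {\it Flats in matroids and geometric graphs,} in
Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem[MN]{MN} F. Madani, M. Nisse, {\it On the volume of complex amoebas,}
Proc. Amer. Math. Soc. {\bf 141} (2013), 1113--1123.

\bibitem[M1]{M1} G. Mikhalkin, {\it Real algebraic curves, the moment map and
amoebas,} Ann. of Math. (2) {\bf 151} (2000), 309--326.

\bibitem[M2]{M2} G. Mikhalkin, {\it Amoebas of half-dimensional varieties,} in
Analysis Meets Geometry, Trends Math., Birkh\"auser, 2017, 349--359.

\bibitem[MR]{MR} G. Mikhalkin, H. Rullg{\aa}rd, {\it Amoebas of maximal area,}
Internat. Math. Res. Notices (2001), no. 9, 441--451.

\bibitem[N1]{N1} M. Nisse, {\it The topology of the amoeba map and maximal
volume,} preprint, arXiv:2611.02496.

\bibitem[N2]{N2} M. Nisse, {\it On the volume of amoebas of complete
intersections,} preprint, arXiv:2611.20829.

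\bibitem[PR]{PR} M. Passare, H. Rullg{\aa}rd, {\it Amoebas, Monge--Amp\`ere
measures, and triangulations of the Newton polytope,} Duke Math. J. {\bf 121}
(2004), 481--507.

\end{thebibliography}

\end{document}
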